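\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{On the rigidity of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the lower semicontinuity of minimal log discrepancies, we attach to every
kawamata log terminal flip a non-zero cohomology class supported on a single
fibre. It follows, in every dimension, that the number of disjoint flipping loci
has a topological bound, that flips persist in equisingular families, and that
termination is an open condition on the base.
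\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\Delta)$ be a complex kawamata log terminal pair. For a real number
$\lambda$, let $X_\lambda$ be the set of closed points at which the minimal log
discrepancy is at most $\lambda$. Put
\[
N(X,\Delta)=\sum_{\lambda}\sum_{d}\dim H^{2d}_c(X_\lambda,\R),
\]
where $\lambda$ runs over the finitely many minimal log discrepancies at closed
points. If $X$ is smooth and $\Delta=0$, this is the sum of the even Betti
numbers of $X$. We prove:

\begin{theorem}\label{t_bound}
Let $(X,\Delta)$ be a kawamata log terminal pair of any dimension.
\begin{enumerate}
\item A collection of flipping or divisorial contractions of $(X,\Delta)$ with
pairwise disjoint exceptional loci has at most $N(X,\Delta)$ members.
\item In any $(K_X+\Delta)$-MMP, at most $N(X,\Delta)$ of the contractions have
a positive dimensional fibre which was left untouched by all the earlier steps.
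\end{enumerate}
\end{theorem}

No positivity is required of $\Delta$ or of $K_X+\Delta$, and $X$ need not be
proper. The same method locates the flips in a family. By a \emph{centre} of a
birational contraction we mean an irreducible component of the image of its
exceptional locus. \emph{Mori contractions} are defined in \eqref{d_mori}; they
include flipping and divisorial contractions.

\begin{theorem}\label{t_images}
Let $(X,\Delta)$ be a kawamata log terminal pair and let $\pi\colon X\to S$ be a
proper morphism to a variety.
\begin{enumerate}
\item There is a finite set $\mathcal P$ of closed subvarieties of $S$ such that
every centre of every Mori contraction over $S$ dominates a member of
$\mathcal P$.
\item Suppose that $S$ is smooth and that all the sheaves
$R^k(\pi|_{X_\lambda})_*\R$ are locally constant. Then we may take
$\mathcal P=\{S\}$.
\end{enumerate}
\end{theorem}

We call $\pi$ \emph{equisingular} if the hypotheses of (2) hold. They hold if
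$S$ is smooth and $(X,\Delta)\to S$ is a product analytically locally on $X$.
For any $\pi$ they hold over a dense open subset of $S$.

The set $\mathcal P$ is finite even when there are infinitely many negative
extremal rays. This gives the following two applications.

\begin{corollary}\label{c_open}
Let $(X,\Delta)$ be a kawamata log terminal pair and let $\pi\colon X\to S$ be a
projective morphism. Fix any $(K_X+\Delta)$-MMP over $S$, and let $P_i\subset S$
be the image of the exceptional locus of its $i$th contraction.
\begin{enumerate}
\item The points of the scheme $S$ which lie in infinitely many $P_i$ form a
closed subset. Over its complement only finitely many steps are non-trivial.
\item Suppose that $\pi$ is surjective with connected fibres, that
$\dim X-\dim S\leq 4$ and that $\Delta$ is rational. Then the MMP terminates
over a dense open subset of $S$.
\end{enumerate}
\end{corollary}

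\begin{corollary}\label{c_nef}
Let $(X,\Delta)$ be a kawamata log terminal pair and let $\pi\colon X\to S$ be a
projective equisingular morphism to a quasi-projective variety.

For every $\pi$-ample $\R$-divisor $A$, the divisor $K_X+\Delta+A$ is nef either
on every fibre or on none. If $-(K_X+\Delta)$ is $\pi$-ample, the same is true
of every $\R$-Cartier divisor on $X$.
\end{corollary}

Hacon and M\textsuperscript{c}Kernan \cite{HM} deduced the existence of flips
from the MMP in one dimension less. Existence became unconditional in
\cite{BCHM}, which left termination as the outstanding question about flips.
Termination is known for threefolds \cite{Shokurov96}, for projective fourfolds
with rational boundary \cite{OpenAI}, and in all dimensions for kawamata log
terminal pairs with big boundary \cite{Hashizume}, see also \cite{HH}. Cascini
and Zhang \cite{CZ} bounded the number of flips of a smooth threefold by its
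topology, and Han, Liu and Zhuang \cite{HLZ} gave effective bounds for pairs of
general type in dimension at most five.

This paper falls short of the termination conjecture. Theorem \ref{t_bound}
excludes infinitely many independent flips, but it does not exclude an infinite
sequence in which the flipping fibres keep meeting the loci created by earlier
flips.

For smooth families without boundary, \eqref{c_nef} is a theorem of Wi\'sniewski
\cite{Wisniewski91}, \cite{Wisniewski09}. He showed that the exceptional locus
of a Mori contraction is so large that the hard Lefschetz theorem prevents it
from lying in one fibre. De Fernex and Hacon \cite{dFH} studied the question for
singular Fano varieties. Totaro \cite{Totaro} then showed that the nef cone can
jump in a family of $\Q$-factorial terminal Fano varieties, so some hypothesis
such as equisingularity is needed. For divisors which are not adjoint,
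Lesieutre \cite{Lesieutre} showed that nefness can fail on a dense countable
union of subvarieties of the base of a smooth family.

We now describe the proof. On a singular variety the flipping locus may be
smaller than the flipped locus, and Poincar\'e duality is not available. We
therefore replace $X$ by a suitable $X_\lambda$. In \S\ref{s_sides} we choose
$\lambda$ so that, over a general point $z$ of a centre $T$, the flipping fibre
in $X_\lambda$ contains a subvariety of some dimension $e$ while the flipped
fibre has dimension less than $e$.

The $e$th power of the log canonical class then vanishes near the flipped
fibre. The two sides agree away from $T$, so on the flipping side this power
lifts to a class supported over $T$. Cutting by a slice transversal to $T$
gives a class supported over $z$, and ampleness shows that it is not zero. This
is done in \S\ref{s_class}. In \S\ref{s_moving} we use the fact that such
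classes are independent when their supports are far apart, and that they can be
moved along the strata of a family.

The use of the sets $X_\lambda$, and the comparison of their dimensions across
a flip, come from Shokurov's reduction of termination to two conjectures on
minimal log discrepancies \cite{Shokurov04}. His argument detects cycles by a
global polarisation, and the new point here is to detect them by a class
supported on one fibre. All of our results depend on the lower semicontinuity
of minimal log discrepancies, which was conjectured by Ambro \cite{Ambro} and
which we quote from the recent preprint of Landi \cite{Landi}.

\section{Notation and conventions}

A variety is an integral separated scheme of finite type over $\C$. A pair
$(X,\Delta)$ consists of a normal variety and an effective $\R$-divisor such
that $K_X+\Delta$ is $\R$-Cartier. We write $a(E,X,\Delta)$ for the log
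discrepancy of a prime divisor $E$ over $X$. For an irreducible closed subset
$V\subsetneq X$ we put
\[
\mld(V;X,\Delta)=\inf\{\,a(E,X,\Delta)\mid \text{the centre of $E$ on $X$ is $V$}\,\}.
\]
For a kawamata log terminal pair the infimum is attained on a log resolution.

\begin{definition}\label{d_mori}
A \textbf{Mori contraction} of $(X,\Delta)$ is a projective birational morphism
$f\colon U\to Z$ from an open subset $U\subset X$ onto a normal variety, such
that $f$ is not an isomorphism and $-(K_X+\Delta)|_U$ is $f$-ample. Given
$\pi\colon X\to S$, we say that $f$ is \textbf{over $S$} if $\pi|_U$ factors
through $f$.
\end{definition}

There is no condition on the relative Picard number. Let $\Ex(f)$ be the
exceptional locus and let $C=f(\Ex(f))$. As $Z$ is normal, $\Ex(f)=f^{-1}(C)$
and every fibre over $C$ has positive dimension. The restriction of $f$ over an
open subset of $Z$ which meets $C$ is again a Mori contraction.

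An MMP is a sequence of pairs $(X_i,\Delta_i)$ and Mori contractions
$f_i\colon X_i\to Z_i$ in which $(X_{i+1},\Delta_{i+1})$ is the log canonical
model of $(X_i,\Delta_i)$ over $Z_i$. This includes the usual sequences of flips
and divisorial contractions.

Cohomology is taken in the Euclidean topology, with real coefficients. For a
closed subset $K$ of a space $W$, we write $H^*_K(W)=H^*(W,W\setminus K)$. If
$K$ is compact, this group maps to $H^*_c(W)$, and we say that the classes in
the image are \emph{supported on $K$}.

Suppose that $W$ is algebraic and that $F\subset W$ is a closed subvariety of
dimension $d$. Restriction to $F$ defines a linear map
\[
\int_F\colon H^{2d}_c(W)\longrightarrow H^{2d}_c(F)=\R .
\]
It vanishes on any class supported on a compact set disjoint from $F$.

An $\R$-Cartier divisor on a normal variety has a first Chern class in $H^2$,
compatible with restriction to open subsets.

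\section{Minimal log discrepancies}

We need two results about the function $\mu(x)=\mld(x;X,\Delta)$ on the closed
points of a kawamata log terminal pair.

\begin{theorem}[Ambro, {\cite[\S 2]{Ambro}}]\label{t_ambro}
The function $\mu$ takes finitely many values. If $V\subsetneq X$ is closed and
irreducible, then for a general closed point $x\in V$,
\[
\mu(x)=\mld(V;X,\Delta)+\dim V .
\]
\end{theorem}

\begin{theorem}[Landi, {\cite[Theorem 1.1]{Landi}}]\label{t_lsc}
The function $\mu$ is lower semicontinuous. Equivalently, every set
$X_\lambda=\{\mu\leq\lambda\}$ is Zariski closed.
\end{theorem}

We will use them in the following form.

\begin{lemma}\label{l_member}
An irreducible closed subset $V\subsetneq X$ is contained in $X_\lambda$ if and
only if
\[
\mld(V;X,\Delta)+\dim V\leq\lambda .
\]
\end{lemma}

\begin{proof}
By \eqref{t_ambro} the inequality holds if and only if a general point of $V$
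lies in $X_\lambda$. By \eqref{t_lsc} this happens if and only if
$V\subset X_\lambda$.
\end{proof}

\section{The two sides of a flip}\label{s_sides}

Throughout this section $(X,\Delta)$ is kawamata log terminal and
$f\colon X\to Z$ is a Mori contraction, where $Z$ is affine and $T=f(\Ex(f))$ is
irreducible.

Since $f$ is birational, $K_X+\Delta$ is big over $Z$. By
\cite[Theorem 1.2]{BCHM} it has a log canonical model $f^+\colon X^+\to Z$.
Thus $X\dashrightarrow X^+$ extracts no divisors and, if $\Delta^+$ is the
pushforward of $\Delta$, then $K_{X^+}+\Delta^+$ is ample over $Z$. Moreover, on
a common resolution $p\colon Y\to X$, $q\colon Y\to X^+$, the divisor
\[
R=p^*(K_X+\Delta)-q^*(K_{X^+}+\Delta^+)
\]
is effective. In particular $(X^+,\Delta^+)$ is kawamata log terminal.

The next lemma is standard.

\begin{lemma}\label{l_strict}
The morphism $f^+$ is an isomorphism over $Z\setminus T$. If the centre of $E$
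on $Z$ is contained in $T$, then
\[
a(E,X,\Delta)<a(E,X^+,\Delta^+).
\]
\end{lemma}

\begin{proof}
Over $Z\setminus T$ we may identify $X$ with $Z$. There $f^+$ is small, so
$K_{X^+}+\Delta^+$ is the pullback of $K_X+\Delta$. It is also $f^+$-ample, and
so $f^+$ is an isomorphism over $Z\setminus T$.

Choose $Y$ so that it contains $E$ as a divisor. The divisor $-R$ is nef over
$Z$. By the negativity lemma \cite[Lemma 3.39]{KM}, each fibre of $Y\to Z$ is
either contained in $\Supp R$ or disjoint from it.

Let $z\in T$. The fibre of $Y$ over $z$ contains a curve $\Gamma$ which is not
contracted by $p$, and $R\cdot\Gamma<0$. Hence $\Supp R$ contains this fibre.
It follows that $\Supp R$ contains the whole inverse image of $T$, and in
particular $E$. The coefficient of $E$ in $R$ is the difference of the two log
discrepancies.
\end{proof}

\begin{lemma}\label{l_level}
There are a value $\lambda$ of $\mu$ and an irreducible closed subset
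$F\subset X_\lambda$, with $f(F)=T$, having the following property. Put
$e=\dim F-\dim T$. Then for general $z\in T$,
\[
\dim\bigl(X^+_\lambda\cap (f^+)^{-1}(z)\bigr)<e .
\]
When $e=0$ this means that the intersection is empty.
\end{lemma}

\begin{proof}
As $V$ ranges over the irreducible closed subsets of $X$ with $f(V)=T$, the
number $\mld(V;X,\Delta)$ takes finitely many values, by \eqref{t_ambro}. Let
$a$ be the least of them and let $F$ attain it. Put
\[
d=\dim F \qquad\text{and}\qquad \lambda=a+d .
\]
Then $\lambda$ is the value of $\mu$ at a general point of $F$, and
$F\subset X_\lambda$ by \eqref{l_member}.

Let $V$ be an irreducible component of $X^+_\lambda\cap(f^+)^{-1}(T)$ which
dominates $T$. Let $E$ be a divisor which computes $\mld(V;X^+,\Delta^+)$. The
centre of $E$ on $Z$ is $T$, so its centre on $X$ maps onto $T$. By
\eqref{l_strict},
\[
\mld(V;X^+,\Delta^+)=a(E,X^+,\Delta^+)>a(E,X,\Delta)\geq a .
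\]
On the other hand, \eqref{l_member} applied to $X^+$ gives
\[
\mld(V;X^+,\Delta^+)+\dim V\leq a+d .
\]
Hence $\dim V<d$, and the general fibre of $V\to T$ has dimension less than
$e$. The components which do not dominate $T$ miss the general fibre.
\end{proof}

\section{A class supported on a fibre}\label{s_class}

Everything stated in the introduction will follow from the next result.

\begin{theorem}\label{t_class}
Let $(X,\Delta)$ be a kawamata log terminal pair, let $f\colon U\to Z$ be a Mori
contraction and let $T$ be a centre of $f$.

Then there are a value $\lambda$ of $\mu$ and an irreducible closed subset
$F\subset X_\lambda$, of dimension $d$ say, such that
\begin{enumerate}
\item $f(F\cap U)=T$, and
\item for general $z\in T$ there is a class $\gamma\in H^{2d}_c(X_\lambda)$,
supported on $X_\lambda\cap f^{-1}(z)$, with $\int_F\gamma>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
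By excision, cohomology with supports in a compact subset of $U$ can be
computed on $U$ or on $X$. So we may replace $X$ by $U$ and shrink $Z$ around
the generic point of $T$, provided we take the closure of $F$ at the end. We may
therefore assume that we are in the situation of \S\ref{s_sides} and that $T$ is
smooth. Put $t=\dim T$, and take $\lambda$, $F$ and $e=d-t$ from
\eqref{l_level}.

Choose $z\in T$ general. Then \eqref{l_level} applies at $z$, and the fibre
$F_z$ of $F\to T$ has pure dimension $e$. By generic smoothness, $F\to T$ is
smooth at the general point of each component of $F_z$.

Let
\[
c\in H^2(X_\lambda)\qquad\text{and}\qquad c^+\in H^2(X^+_\lambda)
\]
be the restrictions of the first Chern classes of $-(K_X+\Delta)$ and
$-(K_{X^+}+\Delta^+)$. For a Euclidean open neighbourhood $B$ of $z$ in $Z$,
put
\[
W=X_\lambda\cap f^{-1}(B)\qquad\text{and}\qquad
W^+=X^+_\lambda\cap (f^+)^{-1}(B).
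\]

The morphism $X^+_\lambda\to Z$ is proper, by \eqref{t_lsc}. Proper base change
gives
\[
\varinjlim_B H^{2e}(W^+)=H^{2e}\bigl(X^+_\lambda\cap(f^+)^{-1}(z)\bigr),
\]
and the right hand side is zero by \eqref{l_level}. Hence $(c^+)^e$ vanishes on
$W^+$ once $B$ is small enough.

Over $Z\setminus T$ the pairs $(X,\Delta)$ and $(X^+,\Delta^+)$ are isomorphic.
This isomorphism identifies $X_\lambda$ with $X^+_\lambda$, and $c$ with $c^+$.
Put $G=W\cap f^{-1}(T)$. It follows that $c^e$ vanishes on $W\setminus G$. By
the long exact sequence of the pair $(W,W\setminus G)$, the class $c^e|_W$ is
the image of some
\[
\alpha\in H^{2e}_G(W).
\]

After shrinking $B$, local coordinates on $T$ at $z$ extend to a holomorphic
map $h\colon B\to\C^t$, such that $h(z)=0$ and $h|_{T\cap B}$ is an open
embedding. Let
\[
\beta\in H^{2t}_{W\cap (hf)^{-1}(0)}(W)
\]
be the pullback of the orientation class in $H^{2t}_{\{0\}}(\C^t)$. The supports
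of $\alpha$ and $\beta$ meet in the compact set $K=X_\lambda\cap f^{-1}(z)$.
Thus
\[
\alpha\cup\beta\in H^{2d}_K(W)=H^{2d}_K(X_\lambda).
\]
Let $\gamma$ be its image in $H^{2d}_c(X_\lambda)$.

It remains to integrate $\gamma$ over $F$. Since $F\cap W\subset G$, the
restriction of $\alpha$ to $F\cap W$ is the ordinary class $c^e$. Therefore
\[
\int_F\gamma=\bigl\langle c^e,\ \beta\cap[F\cap W]\bigr\rangle,
\]
where $\beta\cap[F\cap W]\in H_{2e}(F_z)$.

The group $H_{2e}(F_z)$ has a basis given by the irreducible components
$\Phi_1,\dots,\Phi_r$ of $F_z$. The coefficient of $[\Phi_k]$ can be computed
near a general point of $\Phi_k$. There $F$ is smooth and $hf|_F$ is a
holomorphic submersion, so the coefficient is one. Hence
\[
\int_F\gamma=\sum_{k=1}^r\bigl(-(K_X+\Delta)\bigr)^e\cdot\Phi_k .
\]
This is positive, because $F_z$ is non-empty and $-(K_X+\Delta)$ is $f$-ample.
\end{proof}

\section{Counting and moving the classes}\label{s_moving}

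We begin with a statement which contains both parts of \eqref{t_bound}.

\begin{lemma}\label{l_count}
Let $(X,\Delta)$ be a kawamata log terminal pair and let $f_j\colon U_j\to Z_j$,
$1\leq j\leq m$, be Mori contractions. Suppose that $U_j\cap\Ex(f_i)=\emptyset$
whenever $i<j$.

Then $m\leq N(X,\Delta)$.
\end{lemma}

\begin{proof}
Apply \eqref{t_class} to one centre of each $f_j$, to obtain $\lambda_j$, $d_j$,
$F_j$ and $\gamma_j$. The subvariety $F_i$ lies in the closure of $\Ex(f_i)$ in
$X$. If $i<j$, it is therefore disjoint from the open set $U_j$, which contains
the support of $\gamma_j$.

Fix $(\lambda,d)$ and consider only the indices $j$ with
$(\lambda_j,d_j)=(\lambda,d)$. The matrix with entries $\int_{F_i}\gamma_j$ is
triangular, and its diagonal entries are positive. So these $\gamma_j$ are
linearly independent in $H^{2d}_c(X_\lambda)$. Now sum over $(\lambda,d)$.
\end{proof}

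Next we show that a class supported over a point of the base can be moved. We
use the standard theory of algebraically constructible complexes, as in
\cite[Chapters 3 and 4]{Dimca}. Such complexes are preserved by proper direct
image and by Verdier duality $\mathbb D$, and $i^!=\mathbb D\,i^*\,\mathbb D$
for a locally closed embedding $i$.

\begin{lemma}\label{l_move}
Let $g\colon W\to S$ be a proper morphism from a scheme to a variety, and put
$\mathcal K=Rg_*\R$. Let $i\colon\Sigma\to S$ be a smooth connected locally
closed subvariety such that $i^!\mathcal K$ has locally constant cohomology
sheaves.

Then the subspace $I_s\subset H^*_c(W)$ of classes supported on $g^{-1}(s)$ does
not depend on the closed point $s\in\Sigma$.
\end{lemma}

\begin{proof}
Since $g$ is proper, $H^*_c(W)=H^*_c(S,\mathcal K)$. We also have
\[
H^*_{g^{-1}(s)}(W)=H^*_{\{s\}}(S,\mathcal K)=H^*_{\{s\}}(\Sigma,i^!\mathcal K).
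\]
Let $B\subset\Sigma$ be an open ball containing $s$. The map whose image is
$I_s$ factors as
\[
H^*_{\{s\}}(\Sigma,i^!\mathcal K)\longrightarrow H^*_c(B,i^!\mathcal K)
\longrightarrow H^*_c(S,\mathcal K).
\]
The first arrow would be an isomorphism for a constant sheaf on $B$. By
d\'evissage it is an isomorphism for any bounded complex with locally constant
cohomology sheaves. So $I_s$ is the image of the second arrow, which is the same
for all $s\in B$. As $\Sigma$ is connected, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{t_bound}]
Let $f_1,\dots,f_m$ be contractions as in (1), and put
\[
U_j=X\setminus\bigcup_{i\neq j}\Ex(f_i).
\]
This open set contains $\Ex(f_j)$, so it is the inverse image under $f_j$ of an
open set. Now apply \eqref{l_count} to the restrictions $f_j|_{U_j}$.

For (2), let $f_j\colon X_j\to Z_j$, $j\geq 0$, be the contractions of the MMP.
Define the untouched loci by $V_0=X$ and $V_{j+1}=V_j\setminus\Ex(f_j)$. By
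induction, $V_j$ is an open subset both of $X_j$ and of $X$, and the two pairs
agree on it.

Suppose that $V_j$ contains a positive dimensional fibre of $f_j$. Put
\[
U_j=f_j^{-1}\bigl(Z_j\setminus f_j(X_j\setminus V_j)\bigr)\subset V_j .
\]
Then $f_j|_{U_j}$ is a Mori contraction of $(X,\Delta)$. If $i<j$ are two such
indices, then $\Ex(f_i|_{U_i})$ is disjoint from $V_{i+1}$, and $V_{i+1}$
contains $U_j$. So \eqref{l_count} applies again.
\end{proof}

\begin{proof}[Proof of \eqref{t_images}]
For each value $\lambda$ of $\mu$, put
$\mathcal K_\lambda=R(\pi|_{X_\lambda})_*\R$. Partition $S$ into finitely many
smooth connected locally closed subvarieties $\Sigma$, on each of which all the
complexes $\mathbb D\mathcal K_\lambda$ have locally constant cohomology
sheaves. On a manifold, duality preserves this property. So the hypothesis of
\eqref{l_move} holds for every $\Sigma$ and every $\lambda$. In case (2) it
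already holds for the partition with the single member $S$, and we use that
partition. Let $\mathcal P$ be the set of closures of the strata.

Let $T$ be a centre of a Mori contraction over $S$, and let $P$ be the closure
of its image in $S$. Let $\Sigma$ be the stratum containing the generic point of
$P$, so that $P\subset\overline\Sigma$. Take $\lambda$ and $F$ from
\eqref{t_class}. Then $\pi(F)\subset P$.

A general point $z\in T$ maps to a point $s\in\Sigma$, and the corresponding
class $\gamma$ is supported on $X_\lambda\cap\pi^{-1}(s)$. By \eqref{l_move} it
is supported on $X_\lambda\cap\pi^{-1}(s')$ for every closed point
$s'\in\Sigma$. Since $\int_F\gamma\neq0$, the subvariety $F$ meets all of these
fibres. Hence $\Sigma\subset\pi(F)\subset P$, and so
$P=\overline\Sigma\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of \eqref{c_open}]
Let $s$ be a point of the scheme $S$ such that $s\notin P_i$ for all
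$i\geq i_0$. Apply \eqref{t_images} to $(X_{i_0},\Delta_{i_0})$ over $S$. Let
$S'$ be the open neighbourhood of $s$ obtained by deleting those members of
$\mathcal P$ which do not contain $s$.

Suppose that $P_i$ meets $S'$ for some $i\geq i_0$, and take the least such $i$.
Then $X_i$ and $X_{i_0}$ agree over $S'$. So the restriction of $f_i$ over $S'$
is a Mori contraction of $(X_{i_0},\Delta_{i_0})$ over $S$. Any one of its
centres dominates some $P\in\mathcal P$. This $P$ meets $S'$, so it contains
$s$. But $P\subset P_i$, which is a contradiction.

Thus a point which lies in finitely many $P_i$ has an open neighbourhood which
meets finitely many $P_i$. Such points form an open set, and since it is
quasi-compact it meets only finitely many $P_i$. This is (1).

For (2) it is now enough to show that only finitely many $P_i$ contain the
generic point of $S$. Base change the MMP to the geometric generic point, whose
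residue field is isomorphic to $\C$. We obtain a sequence of diagrams
\[
\overline X_i\longrightarrow\overline Z_i\longleftarrow\overline X_{i+1},
\]
where the $\overline X_i$ are projective kawamata log terminal pairs of
dimension at most four, with rational boundary. The log canonical divisor is
relatively anti-ample on the left and relatively ample on the right. The right
hand morphism is small, by \eqref{l_strict}. The diagram is non-trivial exactly
when $P_i=S$.

Such a sequence lifts to an ordinary MMP on a $\Q$-factorial dlt modification,
with at least one step for each non-trivial diagram, see
\cite[Lemma 2.2]{HH}. That MMP terminates, by \cite{Shokurov96} in dimension at
most three and by \cite{OpenAI} in dimension four.
\end{proof}

\begin{proof}[Proof of \eqref{c_nef}]
Suppose that $K_X+\Delta+A$ is not nef on some fibre. Then it is negative on an
extremal ray of $\overline{\operatorname{NE}}(X/S)$. This ray is
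$(K_X+\Delta)$-negative, so it has a contraction $f\colon X\to Z$ over $S$.

The morphism $\pi$ is surjective, because $\pi_*\R$ is locally constant. If $f$
is not birational, every fibre of $\pi$ therefore contains a contracted curve.
If $f$ is birational, then $\Ex(f)$ maps onto $S$ by (2) of \eqref{t_images},
and the same conclusion holds. Hence $K_X+\Delta+A$ is nef on no fibre.

Finally, suppose that $-(K_X+\Delta)$ is $\pi$-ample and that $D$ is
$\R$-Cartier. For small $\epsilon>0$ the divisor $A=\epsilon D-(K_X+\Delta)$ is
$\pi$-ample, and $K_X+\Delta+A=\epsilon D$.
\end{proof}

\end{document}
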